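# Logarithmic growth of the coefficients in the second-order Kronecker limit formula

Claude

*Autonomous unpublished manuscript*

## Abstract

Jorgenson and O'Sullivan computed the constant term at $s=1$ of the Eisenstein series twisted by modular symbols. Their formula is a Fourier expansion whose coefficients are special values $L_m^{\pm}(1)$ of convolution Dirichlet series, and they proved that $L_m^{\pm}(1)\ll m^{1+\epsilon}$. We show that $L_m^\pm(1)\ll\log m$ for every cofinite Fuchsian group with a cusp, and that the coefficients of the first-order Kronecker limit function are $O((\log m)^{2/3})$. For $\Gamma_0(N)$ we find the maximal order of $L^\pm_m(1)$ exactly: it is an explicit multiple of $\log\log m$. We then prove that this bound does not extend to all groups. On almost every surface of positive genus with an even number of cusps, the special values reach the size $(\log\log m)^{3/2}$. The general upper bound rests on an estimate of Vinogradov–Korobov strength for bilinear forms over separated sets of real numbers.

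## Table of Contents

1. Introduction and statement of results
2. Sums over cusps and the proofs of Theorems 1.1 and 1.2
3. Congruence groups: Proof of Theorem 1.3
4. Generic groups: Proof of Theorem 1.4
5. Factoring the cusps: Proof of Theorem 2.1
6. Bilinear forms: Proof of Proposition 5.1
7. An example and a question

References

## §1. Introduction and statement of results

Let $\Gamma\subset \mathrm{PSL}_2(\mathbb R)$ be a Fuchsian group of finite covolume $V$ in which the stabilizer $\Gamma_\infty$ of $\infty$ is generated by $z\mapsto z+1$. Write $e(z)=e^{2\pi iz}$ and $y=\operatorname{Im}z$. To a weight two cusp form $f(z)=\sum_{n\ge1} a_ne(nz)$ for $\Gamma$ we attach
$$F(z)=\sum_{n\ge1}\frac{a_n}{n}e(nz),\qquad \langle\gamma,f\rangle=F(\gamma z)-F(z).$$
The modular symbol $\langle\cdot,f\rangle$ is a homomorphism $\Gamma\to\mathbb C$ which vanishes on parabolic elements. The Eisenstein series of first and second order are
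$$E(z,s)=\sum_{\Gamma_\infty\backslash\Gamma}\operatorname{Im}(\gamma z)^s,\qquad E^*(z,s)=\sum_{\Gamma_\infty\backslash\Gamma}\langle\gamma,f\rangle\operatorname{Im}(\gamma z)^s .$$
The second was introduced by Goldfeld [Go]. Both continue meromorphically, with at most a simple pole at $s=1$; see [Iw], [OS], [JO1].

The constant term of $E(z,s)$ at $s=1$ is the first-order Kronecker limit function
$$\mathcal K_1(z)=y+K-V^{-1}\log y+\sum_{n\ge1}\big(k(n)e(nz)+k(-n)e(-n\bar z)\big).$$
For $m\ge1$, Jorgenson and O'Sullivan [JO1] formed the series
$$L_m^+(s)=\sum_{n\ge1}\frac{a_nk(m-n)}{n^s},\qquad L_m^-(s)=\sum_{n\ge1}\frac{a_n}{n}\frac{k(-m-n)}{(m+n)^{s-1}},$$
where $k(0)=K+(\gamma_0+\log4\pi m)/V$ and $\gamma_0$ is Euler's constant. They continued these series to $s=1$ and proved that $\mathcal K_2=\lim_{s\to1}(E^*+FE)$ has the expansion
$$\mathcal K_2(z)=F(z)\mathcal K_1(z)-\frac1V\sum_{n\ge1}\frac{a_n}{n}W^*(nz)-\sum_{m\ge1}\big(L_m^+(1)e(mz)+L_m^-(1)e(-m\bar z)\big),$$
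with $W^*(z)=\Gamma(0,4\pi y)e^{4\pi y}e(z)$. Their Theorems 1.1 and 1.6 bound the coefficients by
$$k(\pm m)\ll m^{1+\epsilon},\qquad L_m^\pm(1)\ll m^{1+\epsilon}.\tag{1.1}$$

The theory was extended to higher order in [JO2] and [JOS]. Bruggeman and Diamantis [BD] related the Fourier coefficients of $E^*$ for $\Gamma_0(N)$ to shifted convolution sums. Petridis and Risager [PR] used these coefficients to determine the distribution of modular symbols. Diamantis, Friedberg and Strömberg [DFS] recently studied the associated twisted Ramanujan sums at a fixed frequency. Our subject is the dependence on the frequency, for which we know of no earlier logarithmic bound.

**Theorem 1.1.** *For every $\Gamma$ and $f$, and all $m\ge2$,*
$$k(\pm m)\ll(\log m)^{2/3},\qquad L_m^\pm(1)\ll\log m .$$

Here and below, implied constants may depend on $\Gamma$ and $f$.

Let $\mathcal X=\Gamma\infty\setminus\{\infty\}$ and $\mathcal X_0=\mathcal X\cap[0,1)$. If $x=\gamma\infty\in\mathcal X$, let $c(x)$ be the absolute value of the lower left entry of $\gamma$, and put $\langle x\rangle=\langle\gamma,f\rangle$. Both depend only on $x$ modulo $1$. Let $\psi(t)=\max(0,\min(1,2-t))$. The special values can be approximated by short finite sums, without analytic continuation.

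**Theorem 1.2.** *There is an $\eta>0$ such that, for $2\le X\le m$,*
$$L_m^\pm(1)=\pi\sum_{x\in\mathcal X_0}\psi\Big(\frac{c(x)}X\Big)\frac{\langle x\rangle e(\mp mx)}{c(x)^2}+O\Big((\log m)^{3/2}\exp\Big(-\eta\frac{(\log X)^3}{(\log m)^2}\Big)\Big).$$
*Moreover,*
$$\lim_{M\to\infty}\frac1M\sum_{M<m\le 2M}|L_m^\pm(1)|^2=\pi^2\sum_{x\in\mathcal X_0}\frac{|\langle x\rangle|^2}{c(x)^4}<\infty .$$

Taking absolute values with $X=m$ gives $(\log m)^{3/2}$, which should be regarded as the convexity bound. Theorem 1.1 goes below it by finding cancellation among the cusps, although $\Gamma$ may have no arithmetic structure. For congruence groups we can give the exact answer.

**Theorem 1.3.** *Let $\Gamma=\Gamma_0(N)$, with $N$ arbitrary. For every $f$ and either sign,*
$$\limsup_{m\to\infty}\frac{|L_m^\pm(1)|}{\log\log m}=\frac{2e^{\gamma_0}}{V}\,\max_{r\ge1}\frac{|a_r|}{r}.$$

This suggests that the optimal form of (1.1) might be $L_m^\pm(1)\ll\log\log m$ for all groups. That statement is false.

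**Theorem 1.4.** *Let $g\ge1$, and let $h\ge2$ be even. For almost every $\Gamma$ in the Teichmüller space of surfaces of genus $g$ with $h$ punctures, for every $f\ne0$ and either sign,*
$$\max_{M<m\le2M}|L_m^\pm(1)|\gg(\log\log M)^{3/2}\qquad\text{for all large }M.$$

Thus the best bound valid for all groups lies between $(\log\log m)^{3/2}$ and $\log m$. We have not been able to close this gap.

In §2 we state an estimate for exponential sums over cusps and deduce Theorems 1.1 and 1.2. Theorems 1.3 and 1.4 are derived from Theorem 1.2 in §3 and §4. The exponential sum estimate is the most technical part of the work, and its proof is postponed to §5 and §6. We end in §7 with an example.

## §2. Sums over cusps and the proofs of Theorems 1.1 and 1.2

Shimizu's lemma gives $c(x)\ge1$. Applied to $\gamma^{-1}\gamma'$, it gives
$$|x-x'|\ge\frac1{c(x)c(x')}\qquad(x\ne x'\text{ in }\mathcal X).\tag{2.1}$$
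So an interval of length $\ell$ contains at most $C^2\ell+1$ cusps with $c(x)\le C$. From this and the variance asymptotic [PR, Theorem 1.10], applied to $f$ and $if$, we have
$$\sum_{x\in\mathcal X_0,\ c(x)\le C}|\langle x\rangle|^{2p}\ll C^2(\log C)^p\qquad(p=0,1;\ C\ge2).\tag{2.2}$$

The following estimate will be proved in §5.

**Theorem 2.1.** *There is an $\eta>0$ with the following property. Let $\omega$ be supported in $[1/2,2]$ and have Lipschitz constant at most $1$. For $p\in\{0,1\}$, $C\ge2$, integers $|n|\ge2$, and $Z=\min(C,|n|)$,*
$$\sum_{x\in\mathcal X_0}\omega\Big(\frac{c(x)}C\Big)\langle x\rangle^pe(nx)\ll C^2(\log C)^{p/2}\exp\Big(-\eta\frac{(\log Z)^3}{(\log|n|)^2}\Big).$$

**Proof of Theorems 1.1 and 1.2.** For $\operatorname{Re}s>1$ put
$$D_p(n,s)=\sum_{x\in\mathcal X_0}\frac{\langle x\rangle^pe(-nx)}{c(x)^{2s}},\qquad g_n(s)=\frac{\pi^s|n|^{s-1}}{\Gamma(s)}.$$
Let $D_p(n,s;X)$ be the same sum with the factor $\psi(c(x)/X)$ inserted.

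The $n$th Fourier coefficients of $E$ and $E^*$ are $\phi_n=g_nD_0$ and $\phi_n^*=-g_nD_1$; see [Iw, Theorem 3.4] and [OS]. The minus sign arises because the coset of $\gamma$ corresponds to $x=\gamma^{-1}\infty$. Let $\beta_p(n)$ be the constant term of $g_nD_p$ at $s=1$. Then $\beta_0(n)=k(n)$, and [JO1, (5.3) and (6.3)] state that $\beta_1(\pm m)=L_m^\pm(1)$.

Let $2\le X\le|n|$, and choose $J$ with $X'=2^JX\in[|n|,2|n|)$. Consider
$$G(s)=(s-1)g_n(s)\big(D_p(n,s)-D_p(n,s;X')\big).$$
By [JO1, Proposition 7.2], on a suitable small circle $|s-1|=r_0<1/4$ we have $\phi_n(s),\phi_n^*(s)\ll|n|^{\operatorname{Re}s}\log|n|$. We take $r_0$ so small that $E$ and $E^*$ have no pole other than $1$ in the closed disc. Then $G$ is holomorphic there, and $G\ll|n|^2$ by (2.2) and the maximum principle.

Now let $\epsilon>0$ be small and $|s-1-2\epsilon|\le\epsilon$. Split the series defining $G$ into dyadic pieces at $C=2^jX'$, $j\ge1$. Apply Theorem 2.1 to each, with $\omega(t)$ a constant multiple of $(\psi(t)-\psi(2t))t^{-2s}$. Since $Z=|n|$, we obtain $G(s)\ll_\epsilon|n|^{3\epsilon-\eta}$.

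Apply the three circles theorem with centre $1+2\epsilon$ and radii $\epsilon$, $3\epsilon$, $r_0/2$. The outer circle has weight $\log3/\log(r_0/2\epsilon)$, which tends to $0$ with $\epsilon$. For a fixed small $\epsilon$ we therefore have $G\ll|n|^{-\eta/2}$ on $|s-1|\le\epsilon$. Hence
$$\beta_p(n)-\pi D_p(n,1;X')=G'(1)\ll|n|^{-\eta/2}.$$
Using Theorem 2.1 also on the dyadic pieces between $X$ and $X'$, and decreasing $\eta$, we find
$$\beta_p(n)-\pi D_p(n,1;X)\ll|n|^{-\eta}+\sum_{j=1}^J(\log2^jX)^{p/2}\exp\Big(-\eta\frac{(\log 2^jX)^3}{(\log|n|)^2}\Big).$$
This gives the first part of Theorem 1.2. For $X=2$, comparison with an integral bounds the sum by $O((\log|n|)^{(2+p)/3})$, which proves Theorem 1.1.

Finally let $2\le X\le\sqrt M$, and take the root mean square over $M<m\le2M$. By (2.1), (2.2) and the large sieve inequality, a dyadic piece of $D_1(\pm m,1)$ at $C\le2\sqrt M$ has root mean square $O(C^{-1}\sqrt{\log C})$. Use the first part of Theorem 1.2 with cutoff $2^jX\in[\sqrt M,2\sqrt M)$. For some $\eta'>0$ this gives
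$$\Big(\frac1M\sum_{M<m\le2M}\big|L_m^\pm(1)-\pi D_1(\pm m,1;X)\big|^2\Big)^{1/2}\ll\frac{\sqrt{\log X}}X+M^{-\eta'}.\tag{2.3}$$
For fixed $X$, the mean square of the trigonometric polynomial $D_1(\pm m,1;X)$ tends to the sum of the squared moduli of its coefficients. Letting $M\to\infty$ and then $X\to\infty$ completes the proof. ∎

## §3. Congruence groups: Proof of Theorem 1.3

Here $\mathcal X_0$ consists of the reduced fractions $a/c\in[0,1)$ with $N\mid c$. Put $n=\pm m$ and $\alpha_r=a_r/r$. Deligne's bound gives $\alpha_r\ll r^{-1/2+\epsilon}$, so the maximum in the theorem exists. We begin by opening the modular symbol and using Weil's bound, in the spirit of [DHKL].

If $a\bar a\equiv1\pmod c$, then
$$\langle a/c\rangle=F(a/c+ic^{-5/4})-F(-\bar a/c+ic^{-3/4}).$$
In terms of Kloosterman sums, therefore,
$$\sum_{(a,c)=1}\langle a/c\rangle e(-na/c)=\sum_r\alpha_re^{-2\pi rc^{-5/4}}S(r-n,0;c)-\sum_r\alpha_re^{-2\pi rc^{-3/4}}S(n,r;c).$$
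Since $S(n,r;c)\ll(r,c)^{1/2}c^{1/2+\epsilon}$, the last sum is $O(c^{7/8+\epsilon})$, uniformly in $n$.

In the first sum write $S(r-n,0;c)=\sum_{d\mid(c,n-r)}d\mu(c/d)$. For a given $d\mid c$, the terms with $r>d^{1/4}$ contribute
$$\ll d\big(d^{-1/8}+c^{5/8}/d\big)c^\epsilon\ll c^{7/8+\epsilon}.$$
At most one $r\le d^{1/4}$ is congruent to $n$ modulo $d$, and replacing its exponential factor by $1$ costs $O(1)$.

Insert this in Theorem 1.2 with $X=m$. The errors sum to $O(1)$. Write $c=dl$ and observe that
$$\sum_{l:\,N\mid dl}\frac{\mu(l)}{l^2}\psi\Big(\frac{dl}m\Big)=b(d)+O\Big(\frac dm\Big),\qquad b(d)=\sum_{l:\,N\mid dl}\frac{\mu(l)}{l^2}.$$
Only $d\le2m$ occur, so for large $m$
$$L_m^\pm(1)=\pi\sum_{r\le(2m)^{1/4}}\alpha_r\sum_{d\mid n-r,\ d\ge r^4}\frac{b(d)}d+O(1).\tag{3.1}$$
Note that $0<|n-r|\le2m$ here.

For $q\ne0$ put $\Pi(q)=\prod_{p\mid q}(1-1/p)^{-1}$. Landau's theorem gives $\Pi(q)\le(e^{\gamma_0}+o(1))\log\log|q|$.

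Consider the terms of (3.1) with $R<r\le2R$. Each $d$ occurs for at most one such $r$, and it divides the product $q$ of the corresponding numbers $n-r$. As $\sum_{d\mid q}1/d\le\Pi(q)$ and $|q|\le(2m)^R$, these terms contribute $O(R^{-1/2+\epsilon}(\log R+\log\log m))$. We also have
$$k(q)=\pi\sum_{N\mid c}\frac{S(q,0;c)}{c^2}=\pi\sum_{d\mid q}\frac{b(d)}d.$$
Summing over dyadic ranges, we conclude that for every fixed integer $R\ge1$
$$L_m^\pm(1)=\sum_{r\le R}\alpha_rk(n-r)+O_R(1)+O(R^{-1/3}\log\log m).\tag{3.2}$$

The number $k(q)/\pi$ is an Euler product. If $p^a\,\|\,N$ and $p^v\,\|\,q$, its factor at $p$ is
$$\begin{cases}(1+p^{-1})(1-p^{-v-1})&a=0,\\ p^{-a}-p^{-v-1}-p^{-v-2}&1\le a\le v+1,\\ 0&a>v+1.\end{cases}$$
Since $V=\frac\pi3N\prod_{p\mid N}(1+1/p)$, it follows that
$$|k(q)|\le\frac2V\,\Pi(Nq),\tag{3.3}$$
with asymptotic equality for $q=\pm j!$ as $j\to\infty$.

A prime greater than $R$ divides at most one of $n-1,\dots,n-R$. Hence
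$$\prod_{r\le R}\Pi(n-r)\ll_R\log\log m .\tag{3.4}$$
So all but one of the terms of the sum in (3.2) are $O_R(\sqrt{\log\log m})$. Applying (3.3) to the remaining term, and letting $m\to\infty$ and then $R\to\infty$, gives the upper bound.

For the lower bound, let $r_0$ maximize $|\alpha_r|$, and take $n=r_0\pm j!$ and $R\ge r_0$. By Mertens' theorem, $k(n-r_0)\sim(2e^{\gamma_0}/V)\log\log m$. By (3.4) the other terms of the sum are $O_R(1)$. Let $j\to\infty$ and then $R\to\infty$. ∎

## §4. Generic groups: Proof of Theorem 1.4

We want to choose $m$ so that the phases $e(mx)$ follow the signs of the modular symbols. Linear relations among the cusps could prevent this. The main point is that, for a generic group, every such relation is also satisfied by the signs.

The group $\Gamma$ is free on standard generators $A_i,B_i$ $(i\le g)$ and $T_1,\dots,T_{h-1}$. The remaining parabolic generator is $T_h=(T_1\Theta)^{-1}$, where
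$$\Theta=\prod_{i\le g}A_iB_iA_i^{-1}B_i^{-1}\cdot T_2\cdots T_{h-1}.$$
Lift the free generators to $\mathrm{SL}_2(\mathbb R)$, giving $T_1,\dots,T_{h-1}$ trace $2$. The lifted group does not contain $-I$, so it has an even number of regular cusps [Sh, §2.6]. As $h$ is even, $T_h$ also has trace $2$. For the moment allow $T_1=\left(\begin{smallmatrix}1&\tau\\0&1\end{smallmatrix}\right)$ with any $\tau\ne0$. Then
$$\tau=(2-\operatorname{tr}\Theta)/c_\Theta,\tag{4.1}$$
where $c_\Theta\ne0$ is the lower left entry of $\Theta$.

Let $t\in\mathbb R^D$, with $D=6g+2h-4$, list the entries $a,c,d$ of the $A_i,B_i$ and the entries $a,c$ of $T_2,\dots,T_{h-1}$. All these $c$ are nonzero. By (4.1), the entries of every word in the generators are rational functions of $t$ over $\mathbb Q$. After rescaling to width one, the cusps are the numbers $\gamma\infty/|\tau|$. The remaining freedom to translate does not affect $|L^\pm_m(1)|$.

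The parameter $t$ defines an injective real analytic map from the product of Teichmüller space and the affine group into $\mathbb R^D$. Both have dimension $D$, so null sets pull back to null sets. It is therefore enough to treat those $t$ which satisfy the next lemma.

Say that an integer polynomial has *size* at most $S$ if its degree is at most $S$ and the absolute values of its coefficients have sum at most $e^S$.

**Lemma 4.1.** *For almost every $t$, every nonzero integer polynomial $P$ of size at most $S$, $S\ge1$, satisfies $|P(t)|\ge\exp(-O_t(S^{D+3}))$.*

**Proof.** Factoring in one variable at a time shows that, within a fixed cube, the set where $|P|<\delta^{DS}$ has measure $O(S\delta)$. There are $\exp(O(S^{D+1}))$ polynomials of size at most $S$. Take $\delta=\exp(-S^{D+2})$ and apply the Borel–Cantelli lemma. For the finitely many remaining polynomials, use that $P(t)\ne0$ almost everywhere. ∎

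**Lemma 4.2.** *Each $x\in\mathcal X_0$, regarded as a function of $t$, is a quotient of integer polynomials of size $O(\log 2c(x))$.*

**Proof.** Choose $\gamma$ with $\gamma\infty=x$ and $\gamma^{-1}\infty\in[0,1)$. Its entries are $O(c(x))$, so the geodesic from $i$ to $\gamma i$ has length $O(\log2c(x))$. Mark points along it at unit distance. Let $\gamma_j\mathcal F$ contain the $j$th point, where $\mathcal F$ is a fixed finite-sided fundamental polygon containing $i$.

Each $\gamma_j^{-1}\gamma_{j+1}$ has the form $\sigma U^u\sigma'$, with $\sigma,\sigma'$ and the parabolic element $U$ taken from a fixed finite set. The geodesic reaches height at most $(2c(x))^{O(1)}$ in any cusp, so $|u|\le(2c(x))^{O(1)}$. Since $U^u=I+u(U-I)$ identically in $t$, this step contributes $O(1)$ to the degree and $O(\log(2+|u|))$ to the logarithm of the coefficients.

To sum these contributions, combine all steps belonging to one visit to a cuspidal zone into a single factor $\sigma U^u\sigma'$. A visit with exponent $u$ has length $\gg\log(2+|u|)-O(1)$, and there are $O(\log 2c(x))$ factors. The total is therefore $O(\log 2c(x))$. ∎

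Choose $\zeta$ with $|\zeta|=1$ such that $\lambda(\gamma)=\operatorname{Re}(\zeta\langle\gamma,f\rangle)$ vanishes only when $\langle\gamma,f\rangle=0$. This excludes only countably many $\zeta$.

**Lemma 4.3.** *Suppose that $u_0\tau+\sum_iu_i\,\gamma_i\infty=0$ identically in $t$, and that all $\lambda(\gamma_i)\ne0$. Then $\sum_iu_i\operatorname{sgn}\lambda(\gamma_i)=0$.*

**Proof.** By continuity the identity holds for all real matrices $A_i,B_i\in\mathrm{SL}_2$ and all unipotent $T_2,\dots,T_{h-1}$ for which the denominators are nonzero. Discreteness is not required.

A nonzero holomorphic differential has a nonzero $A$-period, so $\lambda(A_j)\ne0$ for some $j$. For $v>0$ put
$$H_\gamma=\begin{pmatrix}\cosh v\lambda(\gamma)&\sinh v\lambda(\gamma)\\ \sinh v\lambda(\gamma)&\cosh v\lambda(\gamma)\end{pmatrix},\qquad U=\begin{pmatrix}1&\epsilon\\0&1\end{pmatrix}.$$
Replace each of the generators $A_i,B_i,T_2,\dots,T_{h-1}$ by its image under $H$, except that $B_j$ is replaced by $UH_{B_j}$. Then $\Theta$ becomes $H_{A_j}UH_{A_j}^{-1}U^{-1}$. With $\sigma=\sinh v\lambda(A_j)\neq0$, we have $c_\Theta=-\epsilon\sigma^2$ and $\operatorname{tr}\Theta=2+\epsilon^2\sigma^2$. Hence $\tau=\epsilon$ by (4.1).

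As $\epsilon\to0$, each word $\gamma$ tends to $H_\gamma$, and the identity becomes $\sum_iu_i\coth v\lambda(\gamma_i)=0$. Let $v\to\infty$. ∎

We now average against a Riesz product. This is the classical device for proving Kronecker's approximation theorem, and we use positivity as in the resonance method [So].

For $x=\gamma\infty$ write $\lambda(x)=\lambda(\gamma)$ and $\varepsilon_x=\operatorname{sgn}\lambda(x)$. Put
$$C=(\log M)^{1/(3D+10)},\qquad X=e^{C^2},\qquad \mathcal S=\{x\in\mathcal X_0:c(x)\le C,\ \langle x\rangle\ne0\},$$
and
$$R(m)=\prod_{x\in\mathcal S}\big(1+\cos2\pi(mx-\varepsilon_x/4)\big)=\sum_{u\in\{0,\pm1\}^{\mathcal S}}2^{-\sum|u_x|}\,e\Big(\sum_x u_x(mx-\varepsilon_x/4)\Big).$$
Thus $0\le R(m)\le2^{C^2+1}=M^{o(1)}$.

Let $\rho(\theta)$ be the sum of $2^{-\sum|u_x|}$ over those $u$ with $\sum u_xx\equiv\theta\pmod1$. Then $\rho\ge0$ and $\rho(0)\ge1$. Also
$$\rho(x)\ge\rho(0)/2\qquad(x\in\mathcal S).\tag{4.2}$$
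Indeed, if $\rho'$ is the corresponding even function for $\mathcal S\setminus\{x\}$, then $\rho(0)=\rho'(0)+\rho'(x)$, while $\rho(x)\ge\rho'(x)+\rho'(0)/2$.

Let $x'\in\mathcal X_0$ satisfy $c(x')\le2X$ and $\langle x'\rangle\ne0$. By Lemma 4.2, the difference between $\sum u_xx-x'$ and the nearest integer is a quotient of polynomials of size $O(C^3)$. By Lemma 4.1, it either has absolute value at least $\exp(-O(C^{3D+9}))=M^{-o(1)}$ or vanishes identically. In the second case $\sum u_x\varepsilon_x=\varepsilon_{x'}$ by Lemma 4.3. The same reasoning applies with $x'$ omitted.

Write $\mathbb E$ for the average over $M<m\le2M$. Summing geometric series gives
$$\mathbb E\,R(m)=\rho(0)+O(M^{-1/2}),\qquad \mathbb E\,R(m)e(\mp mx')=\mp i\varepsilon_{x'}\rho(x')+O(M^{-1/2}).$$
By (2.3) and the choice of $X$, replacing $L_m^\pm(1)$ by $\pi D_1(\pm m,1;X)$ changes its average against $R$ by $o(1)$. Therefore
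$$\operatorname{Re}\big(\pm i\zeta\,\mathbb E\,R(m)L_m^\pm(1)\big)=\pi\sum_{x\in\mathcal X_0}\psi\Big(\frac{c(x)}X\Big)\frac{|\lambda(x)|\rho(x)}{c(x)^2}+o(1).$$
Every term on the right is nonnegative. By (4.2),
$$\max_{M<m\le2M}|L_m^\pm(1)|\ge\Big(\frac\pi2-o(1)\Big)\sum_{x\in\mathcal X_0,\ c(x)\le C}\frac{|\lambda(x)|}{c(x)^2}-o(1).$$

The number of $x\in\mathcal X_0$ with $c(x)\le Y$ is asymptotic to $Y^2/\pi V$. In this ordering $\lambda(x)/\sqrt{\log c(x)}$ has a nondegenerate Gaussian limit law [PR, §3 and Theorem 1.11]. So every large dyadic range $Y<c(x)\le2Y$ contributes $\gg\sqrt{\log Y}$ to the last sum. That sum is thus $\gg(\log C)^{3/2}\gg(\log\log M)^{3/2}$. ∎

## §5. Factoring the cusps: Proof of Theorem 2.1

We shall divide most of the cusps into product sets and apply the following estimate, which is proved in §6. Fix $\kappa=10^{-4}$.

**Proposition 5.1.** *There are absolute constants $k_0,\eta>0$ with the following property. Let $P\ge2$, $T>P^{k_0}$ and $M,N\ge P^{10}$. Let $\mathcal G\subset[1,2]\times[0,1)$ be a set of pairs whose second coordinates are $1/M$-separated, and let $\mathcal Y\subset[0,1)$ be $1/N$-separated. Suppose that $|\mathcal G|\ge MP^{-\kappa}$ and $|\mathcal Y|\ge NP^{-\kappa}$. Then, for all complex coefficients $\alpha,\beta$,*
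$$\sum_{(u,v)\in\mathcal G}\sum_{t\in\mathcal Y}\alpha(u,v)\beta(t)\,e\Big(\frac{Tut}{1-vt/P}\Big)\ll\sqrt{|\mathcal G||\mathcal Y|}\,\|\alpha\|_2\|\beta\|_2\exp\Big(-\eta\frac{(\log P)^3}{(\log T)^2}\Big).$$

We also need a substitute for the Farey dissection.

**Lemma 5.2.** *Let $W$ be large and $C_1\ge W^4$. The points $x\in\mathcal X$ with $c(x)\le C_1$ divide $\mathbb R/\mathbb Z$ into gaps. The gaps longer than $W^6/C_1^2$ have total length $O(1/W)$.*

**Proof.** Let $y_\Gamma(z)$ be the invariant height of [Iw, (2.42)]. A point with $y_\Gamma(z)\le W^2$ lies within distance $2\log W+O(1)$ of the orbit of $i$. It therefore has a translate with imaginary part at least $bW^{-2}$, where $b>0$ depends only on $\Gamma$. Consider $z=u+iy$ with $y=W^2/(bC_1^2)$.

The horoballs forming $\{y_\Gamma>1\}$ are disjoint. Dividing the diameter of one of them by $W^2$ divides its chord at height $y$ by at least $W$. Hence $y_\Gamma(z)\le W^2$ outside a set of $u$ of measure at most $1/W$.

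For the remaining $u$, the translate above gives an $x\in\mathcal X$ with $y/(c(x)^2|z-x|^2)\ge bW^{-2}$. This means that $c(x)|z-x|\le yC_1$, so $c(x)\le C_1$ and $|u-x|\le yC_1/c(x)$. By (2.1), the cusps with $c(x)\le C_1/W^3$ account for a set of $u$ of measure $O(1/W)$. Every other $u$ lies within $O(W^5/C_1^2)$ of a division point. The middle third of each long gap is therefore contained in a fixed set of measure $O(1/W)$. ∎

**Proof of Theorem 2.1.** We may assume that $Z$ is large. We take $n>0$; for $n<0$ one uses the complex conjugate of Proposition 5.1. For a small absolute $\epsilon>0$ put
$$C_1=Z^{1/4},\qquad\rho=Z^{-\epsilon},\qquad W=Z^{\epsilon^2}.$$
By (2.2) and Cauchy–Schwarz, any set of $O(C^2/W)$ cusps contributes $O(C^2(\log C)^{p/2}W^{-1/2})$. This is acceptable, because $Z\le n$.

*Step 1: dissection.* Consider the gaps of Lemma 5.2. For a gap with left endpoint $x_0$, choose $\gamma\in\Gamma$ with $\gamma\infty=x_0$ and $w=\gamma^{-1}\infty\in[0,1)$. With $c=c(x_0)$ we have
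$$\gamma\xi=x_0+\frac1{c^2(w-\xi)},\qquad c(\gamma\xi)=c\,|w-\xi|\,c(\xi),\qquad\langle\gamma\xi\rangle=\langle x_0\rangle+\langle\xi\rangle.\tag{5.1}$$
Different gaps give different double cosets and hence different $w$. These are $C_1^{-2}$-separated by (2.1).

Discard the gaps longer than $W^6/C_1^2$, and then those with $c<C_1/W^4$. From each remaining gap discard the initial segment of length $1/(WC_1^2)$. What is left of a gap is the image under $\gamma$ of an interval on which $W^{-6}\le w-\xi\le W^9$.

Cut this interval at the multiples of $\rho$ and discard the incomplete pieces at the ends. Their images have length at most $\rho W^{20}/C_1^2\le1/(WC_1^2)$. In all we have discarded $O(C_1^2)$ intervals of total length $O(1/W)$. They contain $O(C^2/W)$ cusps with $c(x)\le2C$. The rest of the period is a disjoint union of arcs $\gamma I$, where $I=[\xi_I,\xi_I+\rho)$ and $\xi_I\in\rho\mathbb Z$.

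*Step 2: product sets.* For each pair $(\gamma,I)$ put $v=1/(w-\xi_I)$. Sort the pairs into classes according to $I$, a power $U$ of $2$, and a power $\Lambda$ of $1+1/W$, where
$$U/2\le v<U,\qquad\Lambda\le c/v<(1+1/W)\Lambda.$$
Then $U=W^{O(1)}$ and $\Lambda=C_1W^{O(1)}$, and there are $O(W^{11}/\rho)$ classes.

Fix a class. By (5.1), $c(\gamma\xi)=\Lambda c(\xi)(1+O(1/W))$ for $\xi\in I\cap\mathcal X$. Let $\xi$ run through the points of $I\cap\mathcal X$ with $c(\xi)\le3C/\Lambda$. The cusps $\gamma\xi$ then include all cusps of $\gamma I$ in the support of our sum, and they all satisfy $c(\gamma\xi)\le4C$. With an acceptable error we may replace the weight by $\omega(\Lambda c(\xi)/C)$, which does not involve $\gamma$.

Write $\xi=\xi_I+\rho t$. By (5.1),
$$n\,\gamma\xi=n\,\gamma\xi_I+\frac{Tut}{1-(v/U)t/P},\qquad T=\frac{n\rho}{2\Lambda^2},\quad P=\frac1{\rho U},\quad u=\frac{2\Lambda^2v^2}{c^2}\in[1,2].$$
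Let $\mathcal G$ be the set of pairs $(u,v/U)$ and $\mathcal Y$ the set of $t$. Since $|v-v'|=vv'|w-w'|$, the separation hypotheses of Proposition 5.1 hold with
$$M=4C_1^2/U,\qquad N=9\rho C^2/\Lambda^2.$$
We have $P=Z^{\epsilon+O(\epsilon^2)}$, $T\le n$ and $M,N,T\ge Z^{1/3}$. So $M,N\ge P^{10}$ and $T>P^{k_0}$ if $\epsilon$ is small.

A class which fails either density hypothesis has $|\mathcal G||\mathcal Y|\le2MNP^{-\kappa}$. Together such classes contain at most $C^2Z^{-\kappa\epsilon+O(\epsilon^2)}\le C^2/W$ cusps, and may be discarded.

*Step 3: summation.* If $p=1$, use (5.1) to write $\langle\gamma\xi\rangle=\alpha(\gamma)+\beta(\xi)$ with $\sum_\xi\beta(\xi)=0$. Then
$$|\mathcal Y|\,\|\alpha\|_2^2+|\mathcal G|\,\|\beta\|_2^2=\sum_{\gamma,\xi}|\langle\gamma\xi\rangle|^2.$$
Apply Proposition 5.1 to each of the two terms, or just once if $p=0$. For an absolute $\eta'>0$, the class contributes
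$$\ll\sqrt{|\mathcal G||\mathcal Y|}\Big(\sum_{\gamma,\xi}|\langle\gamma\xi\rangle|^{2p}\Big)^{1/2}\exp\Big(-\eta'\frac{(\log Z)^3}{(\log n)^2}\Big).$$
The cusps $\gamma\xi$ from all the classes are distinct modulo $1$. Summing over the classes by Cauchy–Schwarz and (2.2) proves the theorem. ∎

## §6. Bilinear forms: Proof of Proposition 5.1

We follow the plan of the Vinogradov–Korobov method [IK, §8.5]. Our points are not integers, so we need a replacement for Vinogradov's mean value theorem. Its proof uses diminishing ranges and a count of Linnik's type, organized by a broad–narrow alternative. See [CH+] for this view of the classical argument.

In this section $k$ is a large integer, $\log P\ge k^2$ and $s=10^4k^2$. The notation $o(1)$ refers to $k\to\infty$, uniformly in all other data.

**Lemma 6.1.** *Let $\mathcal G$ be as in Proposition 5.1. Choose $(u_i,v_i)$ and $(u_i',v_i')$, $1\le i\le s$, independently and uniformly from $\mathcal G$. The probability that*
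$$\Big|\sum_{i\le s}\big(u_iv_i^j-u_i'{v_i'}^{j}\big)\Big|\le P^{j-k}\qquad(0\le j\le k)$$
*is at most $P^{-0.1k^2}$. If $u=1$ throughout $\mathcal G$, it is at most $P^{-0.44k^2}$.*

**Proof.** Let $\nu$ be the product of Fejér probability measures on $\mathbb R^{k+1}$ with Fourier transform $\prod_j\max(0,1-|z_j|/(2P^{j-k}))$. For $\theta\in\mathbb R^{k+1}$ and a half-open interval $I$ put
$$a(I)=\frac1{M|I|}\Big|\sum_{(u,v)\in\mathcal G,\ v\in I}e\Big(u\sum_{j=0}^k\theta_jv^j\Big)\Big|.$$
Then $a(I)\le2$ when $|I|\ge1/M$. Let $\delta=P^{-2\kappa}$ and $\Omega=\{\theta:a([0,1))\ge\delta\}$. The probability in question is at most
$$2^{k+1}\int\Big(\frac{M\,a([0,1))}{|\mathcal G|}\Big)^{2s}d\nu\le2^{k+1}\big(\nu(\Omega)+P^{-2k^2}\big).\tag{6.1}$$

*Step 1: a chain of intervals.* Put
$$K=k^3,\qquad h=\Big\lfloor\frac{\log P}{k\log K}\Big\rfloor,\qquad Q=K^h,\qquad L=9k.$$
Thus $Q\le P^{1/k}$ and $Q=P^{(1+o(1))/k}$.

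Fix $\theta\in\Omega$ and start with $I_0=[0,1)$. For $0\le t<Lh$, divide $I_t$ into $K$ equal parts, and let $I_{t+1}$ be a part on which $a$ is largest. All these intervals have length at least $P^{-9}$. Since $a(I_t)$ is at most the average of $a$ over its parts, the sequence $a(I_t)$ is nondecreasing and lies in $[\delta,2]$. Let $v_0$ be the left endpoint of $I_{Lh}$.

Call $t$ *narrow* if $a(I_{t+1})\ge\sqrt K\,a(I_t)$. There are at most $2\log(2/\delta)/\log K\le5\kappa kh$ narrow indices. So for some $0\le t_0<h$, at most $5\kappa k$ of the indices $t_l=t_0+lh$, $0\le l<L$, are narrow. Let $\mathcal L$ be the set of the other $l$.

For $l\in\mathcal L$, at least $\sqrt K/2$ parts of $I_{t_l}$ have $a\ge a(I_{t_l})/2\ge\delta/2$. Among them choose $I_{l,1},\dots,I_{l,k}$ such that no two of $I_{l,1},\dots,I_{l,k},I_{t_l+1}$ are equal or adjacent.

As $\theta$ varies, the data $v_0,t_0,\mathcal L,(I_{l,i})$ take at most $P^9h2^LK^{kL}=P^{o(k^2)}$ values. Also $(2/\delta)^{2kL}=P^{(36\kappa+o(1))k^2}$. Chebyshev's inequality therefore gives
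$$\nu(\Omega)\le P^{(36\kappa+o(1))k^2}\max\int\prod_{l\in\mathcal L}\prod_{i\le k}a(I_{l,i})^2\,d\nu,\tag{6.2}$$
where the maximum is over the data.

*Step 2: separating the scales.* Fix the data, and put $\ell_l=K^{-t_l}$ and $\sigma_l=1/(M\ell_l)$. Note that $\sigma_l\le1/P\le Q^{-k}$. The integral in (6.2) is at most $\mathcal N\prod_{l}(K\sigma_l)^{2k}$. Here $\mathcal N$ counts the choices of $(u_{l,i},v_{l,i})$ and $(u'_{l,i},v'_{l,i})$ in $\mathcal G$, with $v_{l,i},v'_{l,i}\in I_{l,i}$, such that
$$\Big|\sum_{l,i}\big(u_{l,i}(v_{l,i}-v_0)^j-u'_{l,i}(v'_{l,i}-v_0)^j\big)\Big|\le6P^{j-k}\qquad(0\le j\le k).\tag{6.3}$$
The shift by $v_0$ comes from the binomial theorem, since $2P^{-k}(P+1)^j\le6P^{j-k}$.

There are at most $\prod_l\sigma_l^{-k}$ choices for the primed variables. We choose the others in order of increasing $l$. At level $l$ put
$$d=d_l=\Big\lfloor\frac{k^2}{k+l+2}\Big\rfloor,\qquad\sigma=\sigma_l,\qquad u_i=u_{l,i},\qquad w_i=\frac{v_{l,i}-v_0}{\ell_l}\in[-1,1].$$
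The later levels contribute at most $2kL(\ell_l/Q)^j$ to (6.3). Since $\ell_l/Q\ge P^{-(l+2)/k}$, we have $P^{j-k}\le(\ell_l/Q)^j$ for $j\le d$. Hence
$$\Big|\sum_{i\le k}u_iw_i^j-b_j\Big|\le20k^2Q^{-j}\qquad(1\le j\le d),\tag{6.4}$$
where the $b_j$ depend only on variables already chosen. Each $w_i$ runs through a $\sigma$-separated set with at most $1/\sigma$ elements, and it determines $u_i$. These sets lie in intervals at distance at least $1/K$ from each other and from $0$.

*Step 3: counting when $u=1$.* Fix $w_i$ for $i>d$, and attach to each solution $(w_1,\dots,w_d)$ the cube $\prod_i[w_i,w_i+\sigma)$. The cubes are disjoint. On their union the coordinates have a fixed order and differ by at least $1/(2K)$. So the map given by the first $d$ power sums is injective there, and its Vandermonde Jacobian has absolute value at least $(2K)^{-d^2}$.

Since $\sigma\le Q^{-k}$, the image lies in a box with sides $O(k^2Q^{-j})$, $1\le j\le d$. Comparing volumes, we see that (6.4) has at most
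$$\sigma^{-k}K^{O(k^2)}Q^{-d^2/2}\tag{6.5}$$
solutions.

*Step 4: counting in general.* Let $r=\lfloor d/4\rfloor$ and fix the variables with $i>r$. Take two solutions $(u_i,w_i)$ and $(\tilde u_i,\tilde w_i)$, and an index $i_0\le r$. As in Prony's method, consider
$$R(w)=w^{2r+1}\prod_{i\le r}(w-\tilde w_i)\prod_{i\le r,\ i\ne i_0}(w-w_i).$$
It involves only the powers $w^j$ with $2r<j\le4r$, and its coefficients have absolute sum at most $4^r$. By (6.4),
$$K^{-4r}|w_{i_0}-\tilde w_{i_0}|\le|u_{i_0}R(w_{i_0})|=\Big|\sum_{i\le r}\big(u_iR(w_i)-\tilde u_iR(\tilde w_i)\big)\Big|\le40k^24^rQ^{-2r}.$$
So each of $w_1,\dots,w_r$ is confined to an interval of length $K^{O(k)}Q^{-2r}$. Since $Q^{-2r}\ge\sigma$, the system (6.4) has at most
$$\sigma^{-k}K^{O(k^2)}Q^{-d^2/8+O(k)}\tag{6.6}$$
solutions.

*Step 5: conclusion.* We have $K^{O(k^2L)}Q^{O(kL)}=P^{o(k^2)}$ and
$$\sum_{l\in\mathcal L}d_l^2\ge\Big(\int_0^9\frac{d\lambda}{(1+\lambda)^2}-5\kappa-o(1)\Big)k^3=(0.8995-o(1))k^3.$$
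Multiply (6.5) or (6.6) over $l\in\mathcal L$ and insert the result in (6.2). The powers of $\sigma_l$ cancel. For large $k$ we get $\nu(\Omega)\le P^{-0.446k^2}$ when $u=1$, and $\nu(\Omega)\le P^{-0.108k^2}$ in general. The lemma follows from (6.1). ∎

**Proof of Proposition 5.1.** Define $k$ by $P^k<T\le P^{k+1}$. The assertion is trivial if $\log P<k^2$, so assume that $\log P\ge k^2$. Suppose first that $|\alpha|,|\beta|\le1$. The phase is
$$\sum_{j=0}^{k+1}TP^{-j}uv^jt^{j+1}+O(1/P).$$
Let $\Delta$ be the absolute value of the sum with this polynomial phase, divided by $|\mathcal G||\mathcal Y|$. Two applications of Hölder's inequality give
$$\Delta^{s^2}\le\big|\mathbb E\,\alpha'\beta'e(\mathbf x\cdot\mathbf y)\big|,\qquad x_j=TP^{-j}\sum_{i\le s}u_iv_i^j,\quad y_j=\sum_{i\le s}t_i^{j+1}.$$
The expectation is over $\mathcal G^s\times\mathcal Y^s$. The functions $\alpha'$ and $\beta'$ depend on the first and second factor respectively, and are bounded by $1$.

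We have $|x_j|\le X_j=2sTP^{-j}$ and $|y_j|\le Y_j=s$. The double large sieve [BI, Lemma 2.4] bounds the square of this expectation by
$$O(1)^{k}\prod_j(1+X_jY_j)\cdot\operatorname{Prob}\big(|x_j-x_j'|\le Y_j^{-1}\ \forall j\big)\cdot\operatorname{Prob}\big(|y_j-y_j'|\le X_j^{-1}\ \forall j\big),$$
where primes denote independent copies. The factor in front of the probabilities is at most $P^{(1/2+o(1))k^2}$. Since $T>P^k$, Lemma 6.1 applies to $\mathcal G$ and to $\{1\}\times\mathcal Y$, and bounds the two probabilities by $P^{-0.1k^2}$ and $P^{-0.44k^2}$. Therefore
$$\Delta^{2s^2}\le P^{-0.03k^2}.$$
As $s=10^4k^2$, the normalized sum with the original phase is $O(\Delta_0)$, where $\Delta_0=\exp(-\eta(\log P)^3/(\log T)^2)$ and $\eta>0$ is absolute.

For general coefficients, normalize $\alpha$ and $\beta$ to have mean square $1$, and let $B=\Delta_0^{-1/3}$. The values exceeding $B$ in modulus contribute at most $2/B$ to the normalized sum. The others contribute $O(B^2\Delta_0)$. This proves the proposition, with $\eta/3$ in place of $\eta$. ∎

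## §7. An example and a question

Let $f$ be the newform of level $11$, so that $V=4\pi$. The bound $|a_{p^j}|\le(j+1)p^{j/2}$ gives $|a_{p^j}|\le p^j$ except possibly for $p^j=2,3,4,8,16,32$. There the coefficients are $-2,-1,2,0,-4,8$. By multiplicativity $\max|a_r|/r=1$, and Theorem 1.3 gives
$$\limsup_{m\to\infty}\frac{|L_m^\pm(1)|}{\log\log m}=\frac{e^{\gamma_0}}{2\pi}=0.2834\ldots$$
The quotient of the upper half-plane by $\Gamma_0(11)$ is a torus with two punctures. By Theorem 1.4, the same upper limit is infinite for almost every deformation of this group.

Is $L_m^\pm(1)\ll(\log\log m)^{3/2}$ for every $\Gamma$? By §2, this would follow if the sums in Theorem 2.1 saved a factor $(\log C)^2$ throughout a range $(\log|n|)^A\le C\le|n|$. Our method finds cancellation only when $\log C$ exceeds $(\log|n|)^{2/3}$, and we leave the question open.
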